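\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\DL}{\mathcal D_{\mathfrak L}}
\newcommand{\DN}{\mathcal D_{\mathfrak N}}

\title{The exact domain of existence of monotone wavefronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34K12, 35K57, 92D25}

\begin{document}

\begin{abstract}
We describe the set $\E$ of all pairs $(h,c)$ for which the monostable equation $u_t=\Delta u+f(u(t,x),u(t-h,x))$ has a monotone travelling front of speed $c$. The nonlinearities include those of Mackey--Glass and KPP--Fisher type, and sub-tangency is not required at either equilibrium. The front is always unique, and $\E$ is the region between two continuous curves $c=c_*(h)$ and $h=h^*(c)$. Gomez and Trofimchuk constructed fronts on a connected set $\overline{\DN}$ and suggested that it might be all of $\E$. We prove this for the KPP class and disprove it for the Mackey--Glass class: for a smooth unimodal birth function, both $\E$ and the set of speeds of monotone fronts at a fixed delay can be disconnected.
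\end{abstract}

\maketitle

\section{Introduction and main results}

Our purpose is to find all delays $h\ge0$ and speeds $c>0$ for which the equation
\begin{equation}\label{pde}
u_t(t,x)=\Delta u(t,x)+f(u(t,x),u(t-h,x)),\qquad x\in\R^N,
\end{equation}
has a monotone front $u=\phi(e\cdot x+ct)$, $|e|=1$, $\phi(-\infty)=0$, $\phi(+\infty)=\kappa$. The set of such pairs $(h,c)$ is denoted by $\E$. The profile solves
\begin{equation}\label{eq}
\phi''(t)-c\phi'(t)+f(\phi(t),\phi(t-r))=0,\qquad r=ch,
\end{equation}
so only the values of $f$ on the triangle $\Pi=\{(u,v):0\le v\le u\le\kappa\}$ matter. We write $f_1,f_2$ for the partial derivatives, and $\alpha_j=f_1(j,j)$, $\beta_j=f_2(j,j)$ for $j\in\{0,\kappa\}$. Throughout, $f$ is of class $C^{1,\gamma}$ near $\Pi$, $\gamma\in(0,1]$, and is monostable:
\[
f(0,0)=f(\kappa,\kappa)=0,\qquad f(u,u)>0\ \text{ on }(0,\kappa),\qquad \alpha_\kappa+\beta_\kappa<0<\alpha_0+\beta_0 .
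\]

If $h=0$, or if $f(u,v)=-u+g(v)$ with increasing $g$, the speeds fill a half-line and each of them carries a unique front \cite{LZ,TPT1}. For non-monotone reactions, complete answers are known when $f$ is dominated by its linear parts at both equilibria. This covers the delayed KPP--Fisher equation \cite{GT1,KO} and many equations of Mackey--Glass type \cite{GT,TPT2}. Without domination at $0$, Has\'ik, Kopfov\'a, N\'ab\v elkov\'a and Trofimchuk \cite{HKNT} proved that the speeds form a half-line when $g$ is unimodal, $\min_{[0,\kappa]}g'=g'(\kappa)$ and $|g'(\kappa)|he^{h+1}\le1$. Without domination at $\kappa$, monotonicity can be lost for reasons which the linearization does not detect \cite{CHKNT,IGT}. The uniqueness theorems of \cite{AGT,TPT2} also need a domination condition at one of the equilibria.

The existence theorem of Gomez and Trofimchuk \cite{GT} is free of such conditions. To state it, let $\beta_\kappa<0\le\beta_0$ and put
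\[
\chi_j(z)=z^2-cz+\alpha_j+\beta_je^{-rz},\qquad j\in\{0,\kappa\}.
\]
Counting multiplicities, $\chi_0$ has either no real zeros or two, $0<\lambda\le\mu$. For $r>0$, $\chi_\kappa$ has either no negative zeros or two, $\lambda_1\le\lambda_2$. For $r=0$ it has one negative zero $\lambda_2$, and we set $\lambda_1=-\infty$. The set where both $\lambda$ and $\lambda_2$ exist has the form $\DL=\{c_0^{\mathfrak L}(h)\le c\le c_\kappa^{\mathfrak L}(h)\}$, see \cite{GT}. Let $\Lambda_\pm=\lim_{t\to\pm\infty}t^{-1}\ln|\phi(t)-\phi(\pm\infty)|$.

\begin{definition}
A monotone front is \emph{regular at $-\infty$} if $\Lambda_-=\lambda<\mu$, and \emph{regular at $+\infty$} if $\Lambda_+=\lambda_2>\lambda_1$. Consider the set of $(h,c)\in\DL$ at which every monotone front has $\Lambda_-=\lambda$ and $\Lambda_+=\lambda_2$, and take its interior in $\R^2_+$. The component of this interior containing $(0,c)$ for large $c$ is denoted by $\DN$.
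\end{definition}

The main theorem of \cite{GT} gives $\overline{\DN}\subset\E\subset\DL$ under two hypotheses. The first, (M), says that all fronts with values in $(0,\kappa)$ are monotone. The second is one of the following conditions, imposed along all curves $(\zeta(t),\zeta(t-r))$, $r>0$, where $\zeta\in C^2(\R)$ increases strictly from $0$ to $\kappa$.
\begin{itemize}
\item[(MG)] $\alpha_0,\alpha_\kappa,\beta_\kappa<0<\beta_0$, $\ f_1\le0$, and $f_2$ has exactly one zero.
\item[(KPP)] $\beta_\kappa<0=\beta_0=\alpha_\kappa$, $\ 0\le f_1\le\alpha_0$, and $f_2\le0$.
\end{itemize}
The remark following that theorem suggests that $\E=\overline{\DN}$, so that the least speed would be $\inf\{c:(h,c)\in\DN\}$. A related question of Ai \cite{Ai} (see \cite{HKNT}) asks whether monotone fronts have a minimal speed in the usual sense, as the single endpoint of the set of speeds.

We drop (M) and replace (MG) and (KPP) by one weaker assumption. Points of $\Pi$ are ordered componentwise, and $m=\max\{\alpha_0,0\}$.
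\begin{itemize}
\item[\bf(H)] $f_1\le m$ on $\Pi$, and there are no points $P\le P'$ in $\Pi$ with $f_2(P)<0<f_2(P')$. Moreover, $\beta_\kappa<0$ and either (I) $\beta_0>0$, or (II) $\beta_0=0$ and $f_2\le0$ on $\Pi$.
\end{itemize}

\begin{lemma}\label{hyp}
{\rm(MG)} implies {\rm(H)}, case {\rm(I)}, and {\rm(KPP)} implies {\rm(H)}, case {\rm(II)}.
\end{lemma}

\begin{theorem}\label{main}
Assume {\rm(H)}. There are a closed subset $J$ of $(0,\infty)$ and continuous functions $c_*:[0,\infty)\to(0,\infty)$, $h^*:J\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] We have $[c_*(0),\infty)\subset J$, $(h^*(c),c)\in\E$ for $c\in J$, and
\[
\E=\{(h,c):\ c\in J,\ c\ge c_*(h),\ h\le h^*(c)\}\subset\DL .
\]
The monotone front is unique up to translation. Normalized by $\phi(0)=\kappa/2$, it depends continuously on $(h,c)\in\E$ in the uniform norm.
\item[(ii)] In case {\rm(I)}, $c_*$ is strictly decreasing and $hc_*(h)$ is non-decreasing. In case {\rm(II)}, $c_*\equiv2\sqrt{\alpha_0}$. In particular, the delays admitting a monotone front of a given speed form a compact interval, possibly empty.
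\item[(iii)] The front is regular at $-\infty$ if and only if $c>c_*(h)$. It is regular at $+\infty$ if and only if $h<h^*(c)$.
\item[(iv)] There is $c_\sharp\in[0,c_*(0)]$ such that $(c_\sharp,\infty)\subset J$ and
\[
\DN=\{(h,c):\ c>c_\sharp,\ c>c_*(h),\ h<h^*(c)\}.
\]
Moreover, $\E\cap\{c\ge c_*(0)\}\subset\overline{\DN}\subset\E$. In case {\rm(II)}, $\E=\overline{\DN}$.
\end{enumerate}
\end{theorem}

In case (I), the set $J$ cannot be replaced by an interval.

\begin{theorem}\label{counter}
There are a $C^\infty$ function $g$ with a single critical point, a delay $h_0>0$ and speeds $c_1<c_2<c_3$ such that $f(u,v)=-u+g(v)$ is monostable, satisfies {\rm(M)} and {\rm(MG)}, and
\[
(h_0,c_1)\in\E,\qquad (h_0,c_3)\in\E,\qquad (h,c_2)\notin\E\ \text{ for all }h\ge0 .
\]
Hence $\E$ is disconnected, $(h_0,c_1)\notin\overline{\DN}$, and the speeds of monotone fronts at the delay $h_0$ do not form an interval.
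\end{theorem}

\begin{remark}
a) Theorem \ref{main} contains the inclusions $\overline{\DN}\subset\E\subset\DL$ of \cite{GT}, and its proof does not use them. b) The functions $c_*$ and $h^*$ are in general implicit, as is the minimal speed for $h=0$. They become explicit under sub-tangency conditions, see Section 2. c) We do not decide whether the speeds of all semi-wavefronts, monotone or not, form an interval. That question from \cite{TPT2,HKNT} is not settled by Theorem \ref{counter}.
\end{remark}

As in \cite{GT}, the proof proceeds by continuation in a parameter. However, we continue solutions of a problem on a finite interval, and these exist for all delays. The central fact is that the final part of such a solution becomes steeper as the delay grows. It is proved by counting signs, in the spirit of \cite{MPS}. Phase plane equations with an implicit delayed argument, and profiles which start at a finite point, were used for degenerate diffusion by Xu, Ji, Mei and Yin \cite{XJMY}. Our comparison of translates is a variant of the sliding method, cf.\ \cite{TPT1}.

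Section 2 contains applications. Theorem \ref{main} is proved in Sections 3 and 4, and Theorem \ref{counter} in Section 5. Two auxiliary lemmas are proved in the Appendix.

\section{Applications}

\subsection{Sub-tangency at one equilibrium}
The two boundaries of $\E$ can be computed independently of each other.

\begin{corollary}\label{sub}
Assume {\rm(H)}.
\begin{enumerate}
\item[(a)] If $f(u,v)\le\alpha_0u+\beta_0v$ on $\Pi$, then $c_*=c_0^{\mathfrak L}$.
\item[(b)] If $f(u,v)\le\alpha_\kappa(u-\kappa)+\beta_\kappa(v-\kappa)$ on $\Pi$, then $\E=\{c_*(h)\le c\le c_\kappa^{\mathfrak L}(h)\}$.
\end{enumerate}
\end{corollary}

The proof is given at the end of Section 4.

\subsection{The KPP type equations}
In case (II), a monotone front exists exactly when $c\ge2\sqrt{\alpha_0}$ and $h\le h^*(c)$. This applies to the food-limited model $f=u(1-v)/(1+bv)$, $b\ge0$, which is not sub-tangential at $\kappa=1$ when $b>0$. For $b=0$, Corollary \ref{sub} returns the criterion of \cite{GT1,KO}.

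\subsection{The Mackey--Glass type equations}
Let $f=-u+g(v)$ be monostable, with $g$ unimodal and $g'(\kappa)<0$. Then (H) holds. If $g(v)\le\kappa+g'(\kappa)(v-\kappa)$ on $[0,\kappa]$, Corollary \ref{sub}(b) shows that the speeds of monotone fronts form an interval, possibly empty, for \emph{every} delay. For $C^{1,\gamma}$ birth functions this removes the restriction on $h$ in \cite[Theorem 1.1]{HKNT}. Remark \ref{semi} shows that no semi-wavefront is slower than $c_*(h)$.

For Nicholson's function $g(v)=pve^{-v}$ with any $p>e$, we have $c_*=c_0^{\mathfrak L}$. Thus, at a fixed speed, a further increase of the delay cannot restore monotonicity once it has been lost. This includes the range $p>e^2$, where the linear criterion can fail \cite{CHKNT}.

\section{Monotone arcs and the associated variational equation}

From now on (H) is assumed, and we write $P(t)=(\phi(t),\phi(t-r))$.

\subsection{Arcs}

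\begin{lemma}\label{hopf}
Let $\phi:(-\infty,t_0]\to[0,\kappa)$ be continuous and non-decreasing. Suppose that it is constant on $(-\infty,S]$ and solves \eqref{eq} on $(S,t_0]$, where $-\infty\le S<t_0$. If $\phi(t_0)>0$ and $\phi'(t_0)=0$, then $\phi''(t_0)<0$.
\end{lemma}

\begin{proof}
Otherwise $\phi''(t_0)=0$, so $f(u,v)=0$ at $(u,v)=P(t_0)$. Since $f(u,u)>0$, we have $f_2(u,v')>0$ for some $v'\in(v,u)$. By (H), $f_2(P(t))\ge0$ for $t\le t_0$. Hence $z=\phi'\ge0$ satisfies $z''-cz'+f_1(P)z\le0$ a.e.\ on $(S,t_0)$, with $z(t_0)=z'(t_0)=0$. Hopf's lemma gives $z\equiv0$, contrary to $f(u,u)>0$.
\end{proof}

\begin{definition}
Let $0\le a<\ell\le\kappa$. A continuous function $\phi:\R\to[a,\ell]$ is an \emph{$(a,\ell)$-arc} with parameters $(c,r)$ if there are $-\infty\le S<T\le+\infty$ such that $\phi$ solves \eqref{eq} and $\phi'>0$ on $(S,T)$,
\[
\phi(S+)=a,\qquad \phi(T-)=\ell,\qquad \phi'(T-)=0,
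\]
and $\phi$ is constant on $(-\infty,S]$ and on $[T,\infty)$. It is \emph{truncated} if $0<a<\ell<\kappa$. The word \emph{arc} alone means a $(0,\kappa)$-arc.
\end{definition}

On $(S,T)$ we have
\begin{equation}\label{int}
\phi'(t)=\int_t^Te^{c(t-s)}f(P(s))\,ds,
\end{equation}
so $\phi'$ and $\phi''$ are bounded. At an infinite endpoint, $\phi$ must tend to an equilibrium. Thus a truncated arc has finite $S$ and $T$. It also has $\phi'(S+)>0$, because $f(a,a)>0$, and $\phi''(T-)<0$, by Lemma \ref{hopf}.

By uniqueness for the initial value problem, an arc with finite $S$ has $\phi'(S+)>0$, and an arc with $r=0$ has $T=+\infty$. A non-constant monotone solution cannot be equal to $\kappa$ on a half-line: for $r>0$ this would force $f(\kappa,v)=0$ for $v<\kappa$ near $\kappa$, whereas $\beta_\kappa<0$. Together with Lemma \ref{hopf}, this shows that \emph{the monotone fronts are exactly the arcs with $S=-\infty$ and $T=+\infty$.}

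For $u\in(a,\ell)$ put $\tau(u)=\phi^{-1}(u)$, $p(u)=\phi'(\tau(u))$ and $\Theta(u)=\phi(\tau(u)-r)$. Then
\begin{equation}\label{pp}
p(u)p'(u)=cp(u)-f(u,\Theta(u)),\qquad \tau'=1/p .
\end{equation}
Let $t^*\in[S,T]$ be the supremum of those $t\in(S,T)$ for which $P(t)\le P'$ for some $P'\in\Pi$ with $f_2(P')>0$. If there are none, put $t^*=S$. By (H), for $P'\in\Pi$ and $t\in(S,T)$,
\begin{equation}\label{switch}
f_2(P')\ge0\ \text{ if }P'\le P(t),\ t<t^*;\qquad f_2(P')\le0\ \text{ if }P'\ge P(t),\ t>t^* .
\end{equation}

\begin{lemma}\label{asym}
If an arc has $S=-\infty$, then $\chi_0$ has a real zero, $c\ge2\sqrt m$, and
\[
\phi(t)=(C+o(1))|t|^je^{\nu t},\qquad \phi'(t)/\phi(t)\to\nu\qquad(t\to-\infty).
\]
Here $C>0$, $\nu\in\{\lambda,\mu\}$, $j\in\{0,1\}$, and $j=0$ if $\lambda<\mu$. If also $T=+\infty$, then $\phi'(t)/(\phi(t)-\kappa)$ tends to a negative zero of $\chi_\kappa$ as $t\to+\infty$.
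\end{lemma}

\begin{lemma}\label{comp}
Let $\phi_n$ be $(a_n,\ell_n)$-arcs with parameters $(c_n,r_n)\to(c,r)$, $c>0$. Suppose that $(a_n,\ell_n)\to(a,\ell)$, $a<\ell$, and $\phi_n(0)=(a+\ell)/2$. Then a subsequence converges to an $(a,\ell)$-arc, uniformly on $\R$ and in $C^2_{\rm loc}(S,T)$. Along it, $S_n\to S$, and $p_n\to p$, $\Theta_n\to\Theta$ pointwise. If $\ell<\kappa$, or if all $T_n$ are infinite, then also $T_n\to T$.
\end{lemma}

\begin{proof}
By \eqref{int}, $\phi_n'$ and $\phi_n''$ are uniformly bounded on $(S_n,T_n)$. Along a subsequence, $S_n\to S<0$, $T_n\to T'>0$, and $\phi_n$ converges locally uniformly to a non-decreasing $\phi$ solving \eqref{eq} on $(S,T')$. At an infinite endpoint $\phi$ tends to an equilibrium. So in all cases $\phi(S+)=a$, $\phi(T'-)=\ell$ and $\phi'(T'-)=0$. By monotonicity, the convergence is uniform.

If $\phi=a$ somewhere in $(S,T')$, then $a=0$ and $\phi\equiv0$, which is false. Let $T\le T'$ be the first time at which $\phi=\ell$. Lemma \ref{hopf} gives $\phi'>0$ on $(S,T)$, and it gives $T=T'$ if $\ell<\kappa$. If $\ell=\kappa$ and $T'=+\infty$, then $T=+\infty$, as observed above.
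\end{proof}

\subsection{Dependence on the delay}
Fix $v_\kappa<\kappa$ such that $f_2(u,v)<0$ for $v_\kappa\le v\le u\le\kappa$.

\begin{theorem}\label{trunc}
Let $c\ge2\sqrt m$ and $0<a<\ell<\kappa$. There is a family of $(a,\ell)$-arcs with parameters $(c,r)$, $r\ge0$, such that
\[
0<r<r_1\ \text{ and }\ \Theta_{r_1}(u)>\max\{a,v_\kappa\}\quad\Longrightarrow\quad p_r(u)\le p_{r_1}(u).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the variational equation.} Let $\phi$ be a truncated arc with $S=0$ and $r>0$. Put $z=\phi'$ on $[0,T]$ and $z=0$ for $t<0$. Let $B=f_2(P)$ and $Lw=w''-cw'+f_1(P)w$, so that $Lz=-Bz(t-r)$. For $\rho\in\{0,1\}$, consider a solution of
\begin{equation}\label{var}
Lw=-B(t)\bigl(w(t-r)-\rho z(t-r)\bigr),\qquad w=0\text{ on }(-\infty,0],\qquad w(T)=0 .
\end{equation}
Define $\psi$ by $L\psi=0$, $\psi(0)=0$, $\psi'(0)=1$. Since $f_1\le c^2/4$, the function $e^{-ct/2}\psi$ is convex while it is positive. Hence $\psi>0$ on $(0,T]$.

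The expression $[w]=e^{-ct}(\psi'w-\psi w')$ satisfies $[w]'=-e^{-ct}\psi Lw$. For $Q=[z]$ we obtain
\[
Q'=e^{-ct}\psi Bz(t-r),\qquad Q(0)=z(0)>0,\qquad Q(T)=-e^{-cT}\psi(T)z'(T)>0 .
\]
By \eqref{switch}, $Q$ is non-decreasing before $t^*$ and non-increasing after $t^*$. So $Q>0$ on $[0,T]$. Set
\[
\xi=\frac wz,\qquad X=\frac{[w]}Q,\qquad Y=\xi-X,\qquad D(t)=\rho+X(t)-\xi(t-r)\quad(t\ge r).
\]
The function $\xi$ extends continuously to $T$, with $\xi(T)=w'(T)/z'(T)=X(T)$. Also $\xi(0)=0$, and $X=0$ for $t\le r$. With $k=Q'/Q$ and $q=e^{ct}Q/(\psi z)>0$, direct computation gives
\begin{equation}\label{sys}
\xi'=qY\ \ (0<t<T),\qquad X'=-kD\ \ (r<t<T),\qquad Y(T)=0 .
\end{equation}
Consequently $Y'=qY-X'$ and $D'=-kD-\xi'(t-r)$. We claim that
\begin{equation}\label{no}
\text{no $t_1\in[r,T)$ satisfies both $D(t_1)\le0$ and $Y>0$ on $(t_1-r,t_1]$.}
\end{equation}
Indeed, suppose $t_1$ does, and let $t_2\in(t_1,T]$ be the next zero of $Y$. Then $\xi$ increases strictly on $[t_1-r,t_2]$. So $D'\le-kD$ on $(t_1,t_2)$, and $D(t_2)\le0$. This gives the contradiction
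\[
Y(t_2)=\rho-D(t_2)+\xi(t_2)-\xi(t_2-r)>0.
\]

\emph{Step 2: for $\rho=0$, problem \eqref{var} has only the zero solution.} Otherwise we may take $w'(0)=1$. Then $w=\psi>0$ for $0<t\le\min\{r,T\}$, so $T>r$. Now $Y=\xi>0$ on $(0,r]$ and $D(r)=0$, contrary to \eqref{no}. The conclusion also holds for $r=0$: in that case $w$ and $z$ solve the same ordinary differential equation and $z(T)=0$, so $w$ is a multiple of $z$, while $w(0)=0<z(0)$.

\emph{Step 3: continuation.} Let $\phi(t;s,r)$ solve \eqref{eq} for $t>0$, with $\phi=a$ for $t\le0$ and $\phi'(0+)=s$. For $t\ge0$, the pair $(\phi,\phi')$ and its derivatives in $(t,s)$ are continuous in $(t,s,r)$. By the method of steps, $(\phi,\phi')$ is $C^1$ in $(t,s,r)$ for $r>0$.

Consider the equations $\phi(T;s,r)=\ell$, $\phi'(T;s,r)=0$ for the unknowns $(s,T)$. At a truncated arc their Jacobian is $\partial_s\phi(T)\,\phi''(T)$, which is non-zero by Step 2. Nearby solutions are again truncated arcs, since $s>0$ and $\phi''(T)<0$.

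For $r=0$, a truncated arc is obtained by integrating backwards from $(\phi,\phi')=(\ell,0)$. Indeed, $\phi'$ remains positive because $f(u,u)>0$, and $[a,\ell]$ contains no equilibrium. The implicit function theorem and Lemma \ref{comp} continue this arc to a branch defined for all $r\ge0$, of class $C^1$ for $r>0$. Along the branch, $w=\partial_r\phi$ solves \eqref{var} with $\rho=1$. The condition $w(T)=0$ follows by differentiating $\phi(T)=\ell$.

\emph{Step 4: for $\rho=1$ and $T>r$, we have $D>0$ on $[r,T]$.} Note that $D(r)=1$, and suppose that $t_1\in(r,T]$ is the first zero of $D$. Then $Y(t_0)>0$ for some $t_0\in(0,t_1-r)$, since otherwise $D'\ge-kD$ on $(r,t_1)$.

Assume that $Y$ has a zero in $(t_0,t_1]$, and let $t_2$ be the first one. As $Y'=qY-X'$, we must have $X'>0$, and thus $k<0$, somewhere in $(t_0,t_2)$. By \eqref{switch}, $k\le0$ from there on. So $X'\ge0$ on $[t_2,t_1]$, and therefore $Y\le0$ on this interval. Hence the maximum of $\xi$ over $[t_0,t_1]$ is attained at $t_2$, and
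\[
X(t_1)\ge X(t_2)=\xi(t_2)\ge\xi(t_1-r).
\]
This means $D(t_1)\ge1$, which is false. So $Y>0$ on $[t_0,t_1]$. Then $t_1<T$, and we contradict \eqref{no}.

\emph{Step 5.} Let $\Theta_r(u)>\max\{a,v_\kappa\}$ and $t=\tau_r(u)$. Then $t>r$ and $k\le0$ on $[t,T]$, so $X'\ge0$ there by Step 4. From $Y'\le qY$ and $Y(T)=0$ we get $Y(t)\ge0$. Since $\partial_r\tau_r(u)=-\xi(t)$,
\[
\partial_rp_r(u)=z(t)\xi'(t)\ge0,\qquad \partial_r\Theta_r(u)=-z(t-r)\bigl(D(t)+Y(t)\bigr)<0 .
\]
By the second inequality, the condition on $\Theta_r(u)$ persists when $r$ decreases. The first inequality then proves the theorem.
\end{proof}

\begin{corollary}\label{delay}
Let $c\ge2\sqrt m$. An arc exists for every $r\ge0$. Suppose that the arc for $r=r_1$ is unique up to translation and has $T=+\infty$. Then for each $r\in(0,r_1)$ there is an arc with $p_r\le p_{r_1}$ near $\kappa$, and hence with $T=+\infty$.
\end{corollary}

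\begin{proof}
Let $a\to0$ and $\ell\to\kappa$ in Theorem \ref{trunc}, and apply Lemma \ref{comp}. For $r=r_1$ the limit is the given arc, and it satisfies $\Theta(u)>\max\{0,v_\kappa\}$ for all $u$ near $\kappa$. For such $u$, the inequality of Theorem \ref{trunc} passes to the limit. Finally, $T=+\infty$ if and only if $\int^\kappa du/p=\infty$.
\end{proof}

\section{Global continuation of wavefronts}

For $c\ge2\sqrt m$, let $\omega>0$ be the larger root of $z^2-cz+m$. We shall use repeatedly that
\begin{equation}\label{grow}
W''-cW'+mW\ge0\quad\Longrightarrow\quad e^{-(c-\omega)t}(W'-\omega W)\ \text{ is non-decreasing.}
\end{equation}

\subsection{Comparison and uniqueness}

\begin{lemma}\label{cmp}
In case {\rm(I)}, let $\phi_1,\phi_2$ be arcs with parameters $c_1\le c_2$, $r_1\le r_2$. Let $S_1=-\infty$, and put $d=\tau_1-\tau_2$. Then neither of the following is possible:
\begin{enumerate}
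\item[(a)] $d(0+)=-\infty$;
\item[(b)] $r_1=r_2$, the limit $d(0+)$ exists, and $d(u)>d(0+)$ for arbitrarily small $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) or (b) holds. Since $\beta_\kappa<0<\beta_0$, the time $t^*$ of $\phi_1$ is finite. Translate $\phi_1$ so that $t^*=0$, and put $u^*=\phi_1(0)$, $v^*=\phi_1(-r_1)>0$. Let $\omega$ correspond to $c_1$, which is at least $2\sqrt m$ by Lemma \ref{asym}.

The function $u\mapsto\sup_{(0,u]}d$ is locally Lipschitz and is not constant on $(0,v^*)$. So there is $u_1<v^*$ with $d(u_1)=\sup_{(0,u_1]}d$ and $d'(u_1)>0$. The last inequality means $p_2(u_1)>p_1(u_1)$. Let $\bar u\in(u_1,\kappa]$ be the next point where $p_2=p_1$. On $[u_1,\bar u)$ the function $d$ increases strictly, and
\begin{equation}\label{run}
d(u)=\sup\nolimits_{(0,u]}d .
\end{equation}
Since $r_2\ge r_1$, this gives $\Theta_2\le\Theta_1$ on $[u_1,\bar u)$. By \eqref{pp} and \eqref{switch}, $p_2^2-p_1^2$ is non-decreasing on $[u_1,\min\{\bar u,u^*\})$. Hence $\bar u>u^*$.

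For $t>0$, the function $z=\phi_1'$ satisfies $z''-c_1z'+mz\ge0$. If $z'>\omega z$ at some positive time, then $z$ increases from there on by \eqref{grow}, contrary to $z(T_1-)=0$. Therefore
\begin{equation}\label{slope}
p_1'\le\omega\quad\text{on }[u^*,\kappa).
\end{equation}

Let $\bar t=\tau_2(\bar u-)\le+\infty$, and translate $\phi_2$ so that $\min\{\bar t,\ \tau_2(v^*)+r_2\}=0$. Put $V_i(t)=\phi_i(t-r_i)$. Applying \eqref{run} at $v^*$, and using that $d$ increases on $[v^*,\bar u)$, we obtain
\[
V_2\le V_1\ \text{ for }t\le0,\qquad V_2\ge V_1\ \text{ for }0<t<\bar t .
\]
Moreover $d(\bar u-)>0$. If $\bar t=0$, this follows from $\bar u>u^*$. If $\bar t>0$, it follows from $d(v^*)=r_2-r_1\ge0$. So $T_1\ge\bar t$, and $W=\phi_2-\phi_1$ is positive near $\bar t$.

On the other hand, $W\le0$ at some earlier time. In case (a) this happens near $-\infty$, and in case (b) we have $W(-r_1)\le0$. Let $t_0<\bar t$ be the last zero of $W$ before $\bar t$. Then $t_0>S_2$, because $\phi_1(t_0)>0$. On $(t_0,\bar t)$, (H) and \eqref{switch} yield
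\begin{align*}
f(\phi_2,V_2)&\le f(\phi_1,V_2)+mW\le f(\phi_1,V_1)+mW&&(t<0),\\
f(\phi_2,V_2)&\le f(\phi_2,V_1)\le f(\phi_1,V_1)+mW&&(t>0).
\end{align*}
Thus $W''-c_1W'+mW\ge0$ there. Since $We^{-\omega t}$ rises from zero, \eqref{grow} gives $W'>\omega W$ up to $\bar t$, including $\bar t$ if it is finite. If $\bar t=+\infty$, then $W$ is unbounded, which is absurd. Otherwise \eqref{slope} gives
\[
p_2(\bar u)>p_1(\phi_1(\bar t))+\omega\bigl(\bar u-\phi_1(\bar t)\bigr)\ge p_1(\bar u),
\]
again a contradiction.
\end{proof}

\begin{lemma}\label{uniq}
An arc with $S=-\infty$ is, up to translation, the only arc with its parameters. In case {\rm(II)}, every arc with $c\ge2\sqrt m$ has $S=-\infty$ and $\Lambda_-=\lambda$.
\end{lemma}

\begin{proof}
Consider case (I). A second arc with finite $S$ is excluded by Lemma \ref{cmp}(a). If both arcs have $S=-\infty$, then Lemma \ref{asym} gives
\[
\tau_i(u)=\nu_i^{-1}(\ln u-j_i\ln|\ln u|)+\text{const}+o(1),\qquad u\to0.
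\]
So $d(0+)$ exists in $[-\infty,+\infty]$. Applying Lemma \ref{cmp} in both orders, we see that $d$ is constant near $0$. After a translation, the arcs agree near $-\infty$, and hence everywhere.

In case (II), $\lambda$ and $\mu$ are the roots of $z^2-cz+m$, and $f(u,v)\le f(u,0)\le mu$. Hence $\Phi=\phi e^{-\lambda t}$ satisfies
\begin{equation}\label{conv}
\Phi''\ge(\mu-\lambda)\Phi' .
\end{equation}
As $\Phi'<0$ near $T$, we get $\Phi'<0$ on $(S,T)$. Thus $p(u)<\lambda u$, and $S=-\infty$. If $\lambda=\mu$, then $\Phi$ is also convex, so it grows at least linearly at $-\infty$. Therefore all arcs have $\nu=\lambda$ and the same $j$ in Lemma \ref{asym}.

Translate two arcs so that $\phi_2/\phi_1\to1$ at $-\infty$, and apply Proposition \ref{MP} of the Appendix to $W=\phi_2-\phi_1$. If $(W,W')$ decays faster than every exponential at $-\infty$, then $W\equiv0$ by Gronwall's inequality. Otherwise $W=(C+o(1))e^{\mu t}$ with $C\ne0$, and we may assume $C>0$.

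As long as $W$ has been positive, (H) gives $W''-cW'+mW\ge0$, so $\Phi=We^{-\lambda t}$ satisfies \eqref{conv}. A negative value of $\Phi'$ would imply $\Phi(-\infty)>0$ if $\lambda<\mu$, and $\Phi(-\infty)=+\infty$ if $\lambda=\mu$. Both are false. So $W'\ge\lambda W>0$ up to the time $T_2\le T_1$. This contradicts $\phi_2'(T_2)=0$ if $T_2$ is finite, and the boundedness of $W$ otherwise.
\end{proof}

\subsection{Behaviour near the equilibria}
Let $\A$ be the set of $(h,c)$ for which there is an arc with $S=-\infty$. Regularity at $-\infty$ is defined for these arcs in the same way as for fronts.

\begin{lemma}\label{left}
Let $\nu>0$ and $0<u_1\le\kappa$. Suppose that $f(u,v)<(c\nu-\nu^2)u$ whenever $0<u\le u_1$ and $0\le v\le ue^{-\nu r}$. Then every arc with finite $S$ has $p(u)>\nu u$ on $(0,u_1)$. If $u_1=\kappa$, no such arc exists.

Consequently, if the arc at $(h,c)\in\A$ is regular at $-\infty$, then $(h,c)$ is an interior point of $\A$.
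\end{lemma}

\begin{proof}
We have $p(0+)>0$. At a first point with $p(u)=\nu u$, we would have $\Theta(u)\le ue^{-\nu r}$. Then \eqref{pp} gives $p'(u)>\nu$, which is impossible. If $u_1=\kappa$, the bound contradicts $p(\kappa-)=0$.

For the last assertion, note that $c>2\sqrt m$, and take $\nu\in(\lambda,\mu)$. Since $\chi_0(\nu)<0$ and $\beta_0\ge0$, the hypothesis holds with one small $u_1$ for all nearby parameters. Suppose that points outside $\A$ converge to $(h,c)$. By Corollary \ref{delay} they carry arcs, and these have finite $S$. By Lemmas \ref{comp} and \ref{uniq}, they converge to the given arc. Hence $p(u)\ge\nu u$ near $0$, contrary to $p(u)/u\to\lambda$.
\end{proof}

\begin{lemma}\label{right}
If the front at $(h,c)\in\E$ is regular at $+\infty$, then all arcs with parameters close to $(h,c)$ and speed at least $2\sqrt m$ have $T=+\infty$.
\end{lemma}

\begin{proof}
Otherwise, by Lemmas \ref{comp} and \ref{uniq}, arcs $\phi_n$ with finite $T_n$ converge to the front. Take $\nu\in(\lambda_1,\lambda_2)$, so that $\chi_\kappa(\nu)>0$, and put $y_n=\kappa-\phi_n$. Fix a large $t_1$. For large $n$, Lemma \ref{asym} gives $y_n'>\nu y_n$ on $[t_1-r_n,t_1]$. On $[t_1,T_n)$ we have
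\[
y_n''-c_ny_n'+A_ny_n+B_ny_n(t-r_n)=0,
\]
where $A_n(t)$ and $B_n(t)$ are the means of $f_1$ and $f_2$ over the segment from $P_n(t)$ to $(\kappa,\kappa)$. Thus $A_n\le m$, $B_n<0$ and $\nu^2-c_n\nu+A_n+B_ne^{-\nu r_n}>0$.

Since $y_n(T_n)=0$, the function $y_ne^{-\nu t}$ has a first critical point $t_2\in(t_1,T_n)$. Put $W=y_n(t_2)e^{\nu(t-t_2)}-y_n$. Then $W\ge0$ on $[t_2-r_n,t_2]$, $W(t_2)=W'(t_2)=0$ and $W''(t_2)>0$. As long as $W$ stays non-negative, we have $W''-c_nW'+mW>0$. By \eqref{grow}, $W'>0$ on $(t_2,T_n]$. This gives $y_n'(T_n)<0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Uniqueness, continuous dependence and the inclusion $\E\subset\DL$ follow from Lemmas \ref{uniq}, \ref{comp} and \ref{asym}. By Lemma \ref{comp}, the sets $\A$ and $\E$ are closed in $\{c>0\}$.

\emph{The lower boundary.} In case (II), Corollary \ref{delay} and Lemmas \ref{asym}, \ref{uniq} give $\A=\{c\ge2\sqrt{\alpha_0}\}$. The arc is regular at $-\infty$ exactly when this inequality is strict. We put $c_*\equiv2\sqrt{\alpha_0}$.

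In case (I), Corollary \ref{delay} and Lemma \ref{cmp}(a) show that
\begin{equation}\label{up}
(h,c)\in\A,\quad c'\ge c,\quad c'h'\ge ch\quad\Longrightarrow\quad(h',c')\in\A .
\end{equation}
Since $f\le Ku$ on $\Pi$ for some $K>0$, Lemma \ref{left} with $\nu=c/2$ gives $\{c>2\sqrt K\}\subset\A$. For fixed $h$ and small $c$, the function $\chi_0$ has no real zeros. So $\A=\{c\ge c_*(h)\}$ for a positive function $c_*$. By \eqref{up}, $c_*$ is non-increasing and $hc_*(h)$ is non-decreasing. This gives continuity for $h>0$, and the closedness of $\A$ gives it at $h=0$.

Let $(h',c')\ne(h,c)$ be as in \eqref{up}. Passing from $(h,c)$ to $(h',c')$ strictly lowers $\chi_0$ on $(0,\infty)$. Hence the new zeros satisfy $\lambda'<\lambda\le\mu<\mu'$. If the new arc had $\Lambda_-=\mu'$, we would be in situation (a) of Lemma \ref{cmp}. So the new arc is regular at $-\infty$, and by Lemma \ref{left}, $c'>c_*(h')$. Taking $c'=c=c_*(h)$ and $h'>h$ shows that $c_*$ is strictly decreasing. Taking $h'=h$ shows regularity for all speeds above $c_*(h)$. By Lemma \ref{left}, regularity fails at $c_*(h)$. This proves the assertions on $c_*$ in (ii) and the first half of (iii).

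\emph{The upper boundary.} Let $J$ be the projection of $\E$ on the $c$-axis. For $z<0$,
\[
\chi_\kappa(z)<z^2+c|z|-|\beta_\kappa|\bigl(r|z|+r^2z^2/2\bigr).
\]
So on $\E$ the delay is bounded, locally uniformly in $c$. Thus $J$ is closed, and $h^*(c)=\max\{h:(h,c)\in\E\}$ is well defined and upper semicontinuous.

If $(h,c)\in\A$ and $h\le h^*(c)$, then the unique arc has $T=+\infty$. For $0<h<h^*(c)$ this is Corollary \ref{delay}, and for $h=0$ it always holds. This proves the formula for $\E$ and the inclusion $[c_*(0),\infty)\subset J$.

If the front at $(h,c)$ is regular at $+\infty$, then Lemma \ref{right} and the monotonicity of $c_*$ give $h<h^*(c)$. Conversely, fronts with $h=0$ are regular at $+\infty$. Now let $0<h<h^*(c)$, and mark with a star the quantities at $(h^*(c),c)$. Since $\chi_\kappa>\chi_\kappa^*$ on $(-\infty,0)$, we have $\lambda_1<\lambda_1^*\le\lambda_2^*<\lambda_2$. Corollary \ref{delay} gives $\Lambda_+\ge\Lambda_+^*\ge\lambda_1^*$. Hence $\Lambda_+=\lambda_2$, and (iii) is proved.

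Suppose that $c_n\to c$ in $J$ and $h^*(c_n)\to h<h^*(c)$. Then $(h,c)\in\E$, and the front is regular at $+\infty$. By Lemma \ref{right}, $(h^*(c_n)+\epsilon,c_n)\in\E$ for small $\epsilon>0$ and large $n$, which is absurd. So $h^*$ is continuous.

\emph{The set $\DN$.} Let $\mathcal R$ be the subset of $\E$ where the front is regular at both ends. By Lemmas \ref{left} and \ref{right}, $\mathcal R$ is open in $\R_+^2$. By (iii), it contains $\{0\}\times(c_*(0),\infty)$ and meets each line $c=\text{const}$ in an interval, possibly empty.

At interior points of $\DL$ we have $\lambda<\mu$ and $\lambda_1<\lambda_2$. Indeed, a double zero of $\chi_0$ disappears when $c$ decreases, and one of $\chi_\kappa$ disappears when $h$ increases. Hence $\DN\cap\E=\DN\cap\mathcal R$. This set is non-empty, open and closed in $\DN$, so $\DN\subset\mathcal R$. It follows that $\DN$ is the component of $\mathcal R$ containing $\{0\}\times(c_*(0),\infty)$.

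Let $c_\sharp\ge0$ be the least number such that every line $c=\text{const}>c_\sharp$ meets $\mathcal R$. Since $\mathcal R$ is open, it misses the line $c=c_\sharp$. Since its sections are intervals, $\mathcal R\cap\{c>c_\sharp\}$ is connected. This proves the formula for $\DN$. The rest of (iv) follows because $\E$ is closed and $h^*$ is continuous and positive on $[c_*(0),\infty)$. \qed

\begin{proof}[Proof of Corollary \ref{sub}]
(a) For $c>c_0^{\mathfrak L}(h)$, apply Lemma \ref{left} with $\nu\in(\lambda,\mu)$ and $u_1=\kappa$.

(b) Let $(h,c)\in\A\cap\DL$, and suppose that the arc has finite $T$. Put $y=\kappa-\phi$ and $C=\max_\R ye^{-\lambda_2t}$. The function $W=Ce^{\lambda_2t}-y$ is non-negative and has a double zero $t_2<T$. Sub-tangency gives $W''-cW'+mW\ge-\beta_\kappa W(t-r)\ge0$ for $t<T$. By \eqref{grow}, $W'(T)\ge0$. So $y'(T)<0$, a contradiction.
\end{proof}

\begin{remark}\label{semi}
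If $m=0$, Lemma \ref{cmp}(a) does not need the condition $\phi_1'(T_1-)=0$. Indeed, $\omega=c_1$, and \eqref{slope} follows from \eqref{pp} because $f(P_1(t))>0$ for $t>t^*$. For $f=-u+g(v)$ with unimodal $g$, the profile of any semi-wavefront has positive derivative until it first reaches $\kappa$ \cite[Theorem 1]{TTT}. Its speed is therefore at least $c_*(h)$.
\end{remark}

\section{A disconnected domain of existence}

We now prove Theorem \ref{counter}. The birth function will be close to a staircase with one narrow peak. At the speed $c_2$ the profile crosses the peak slowly, and this causes an overshoot one delay later. At the speeds $c_1$ and $c_3$ it crosses quickly. Step-like and piecewise linear models have been used for related purposes in \cite{HKNT,IGT}.

\subsection{The birth function}
Fix $\kappa=5$, $\epsilon=200^{-7}$ and $L=\frac32\ln(1/\epsilon)$. For small $\delta>0$, let
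\[
b_0=\delta,\quad b_1=\tfrac12,\quad b_2=1-\tfrac12e^{-L},\quad b_3=2+\epsilon,\quad b_4=2+2\epsilon,
\]
\[
h_0=24\ln(202/\delta),\qquad \eta=e^{-2h_0}/20 .
\]
Let $g_*(v)=2v$ on $[0,b_0)$, and let $g_*$ take the values $1,2,3,100,5$ on $[b_0,b_1)$, $[b_1,b_2)$, $[b_2,b_3)$, $[b_3,b_4)$, $[b_4,5]$, respectively. Choose $g\in C^\infty(\R_+)$, positive on $(0,\infty)$ and with a single critical point, such that
\begin{gather*}
g(v)=2v\ \text{ on }[0,\delta/2],\qquad g(v)=5+\eta(5-v)\ \text{ on }[b_4,5],\\
v+\delta/2\le g(v)\le101\ \text{ on }[\delta/2,4],\qquad \int_0^5(|g-g_*|-\delta)_+\,dv\le\delta^2e^{-200h_0}.
\end{gather*}
To construct $g$, tilt the steps of $g_*$ slightly and smooth the jumps on very short intervals. The function $f=-u+g(v)$ is monostable and satisfies (MG). It satisfies (M) by the theorem of \cite{TTT} quoted in Remark \ref{semi}.

We use the speeds $c=\sigma^{-1/2}-\sigma^{1/2}$ with $\sigma=\frac34,\frac14,\frac1{200}$. They are
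\[
c_1=1/\sqrt{12},\qquad c_2=3/2,\qquad c_3=199/\sqrt{200}.
\]
Since $g(v)\le202v/\delta$ and $c_i^2\ge1/12$, Lemma \ref{left} applies at $h=h_0$ with $\nu=c_i/2$ and $u_1=\kappa$. Hence $(h_0,c_i)\in\A$ for $i=1,2,3$.

\subsection{The shape of the arcs}
Consider an arc with $S=-\infty$, one of the three speeds, and $h\le h_0$. All terms $o(1)$ below tend to zero as $\delta\to0$, uniformly over such arcs. Taking $\sqrt\sigma\,t$ as the new time, we write \eqref{eq} as
\[
(1+\partial_t)(1-\sigma\partial_t)\phi=G,\qquad R=(1-\sigma)h,
\]
where $G(t)=g(\phi(t-R))$ for $t<T$ and $G(t)=5$ for $t>T$. This holds a.e.\ on $\R$, and so
\begin{equation}\label{yz}
y:=\phi-\sigma\phi'=\int_0^\infty e^{-s}G(t-s)\,ds,\qquad Z:=\phi+\phi'=\int_0^\infty e^{-s}G(t+\sigma s)\,ds .
\end{equation}
We have $0\le y\le\phi\le5$, and $y(T)=5$ if $T$ is finite. Also $y'=G-y\ge0$, because $G$ is first non-decreasing and afterwards at least $5$. Therefore $\phi'\le\phi/\sigma$ and $\phi''\le\phi'/\sigma$.

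If $\phi(t)=u\in[\delta/2,4]$, these bounds and \eqref{yz} give
\[
u+\delta/2\le Z(t+R)\le u+2\phi'(t)e^{R/\sigma}.
\]
Hence $\phi'(t)\ge\frac\delta4e^{-200h_0}$, and consequently $\int_\R(|g-g_*|-\delta)_+(\phi(t))\,dt\le4\delta$.

Define $t_j$ by $\phi(t_j)=b_j$, and put $s_j=t_j+R$. By the last estimate, we make an error $o(1)$ in \eqref{yz} if, for $t<T$, we replace $G$ by the step function with successive values $0,1,2,3,100,5$ and jumps at $s_0,\dots,s_4$. In particular, $y\le3+o(1)$ up to the time $\min\{s_3,T\}$, so $T>s_3$.

We have $(1+\sigma)\phi=y+\sigma Z$ and $Z(s_0)\ge1-o(1)$. Thus $\sigma/2\le\phi(s_0)\le\delta e^{R/\sigma}$, and $R\to\infty$ as $\delta\to0$. It follows that $Z\le1+o(1)$ for $t\le t_1+L+1$. If $t_1\le s_0$, then $y(t_1)=o(1)$, and so $\phi(t_1)\le\sigma/(1+\sigma)+o(1)<1/2$, which is false. Hence $t_1>s_0$, and $\phi'+\phi=1+o(1)$ on $[t_1,t_1+L+1]$. Integrating, we find $t_2-t_1=L+o(1)$. Altogether,
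\[
s_1-s_0>R\to\infty,\qquad s_2-s_1=L+o(1).
\]
For $t=s_1+x\in[s_1,s_2]$, formulas \eqref{yz} now give
\begin{equation}\label{valley}
y=2-e^{-x}+o(1),\qquad e^{-(L-x)/\sigma}-o(1)\le Z-2\le98e^{-(L-x)/\sigma}+o(1).
\end{equation}

\subsection{Non-existence at the speed $c_2$}
Let $\sigma=1/4$ and $x=\ln(2/\epsilon)$. Then $e^{-(L-x)/\sigma}=16\epsilon^2$. For small $\delta$, \eqref{valley} shows that $\phi\le Z<b_3$ and $y>2-\epsilon$ at the time $s_1+x$. As $y$ is non-decreasing, $\sigma\phi'=\phi-y\le3\epsilon$ on $[t_3,t_4]$. Hence $s_4-s_3=t_4-t_3\ge1/12$. If $T=+\infty$, we obtain
\[
y(s_4)\ge100(1-e^{-1/12})-o(1)>5,
\]
which is impossible. So $(h,c_2)\notin\E$ for $h\le h_0$. Since $c_2\ge c_*(h_0)$, Theorem \ref{main}(i) shows that a front with $h>h_0$ would imply one at $h_0$. Thus $c_2\notin J$.

\subsection{Existence at the speeds $c_1$ and $c_3$}
Let $h=h_0$. We claim that $\phi'\ge100\epsilon$ on $[t_3,t_4]$ when $\delta$ is small. Take $t$ in this interval.
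\begin{itemize}
\item If $t\ge s_2$, then $\phi'=Z-\phi\ge1-2\epsilon-o(1)$.
\item If $t\le s_1$, then $\sigma\phi'=\phi-y\ge1-o(1)$.
\item If $t\in[s_1,s_2]$ and $\sigma=1/200$, then $\sigma\phi'=\phi-y\ge\epsilon-o(1)$.
\item If $t=s_1+x\in[s_1,s_2]$ and $\sigma=3/4$, then \eqref{valley} gives
\[
\tfrac74\phi'=Z-y\ge e^{-x}+e^{-4(L-x)/3}-o(1)\ge e^{-4L/7}-o(1)=200\epsilon-o(1).
\]
\end{itemize}
This proves the claim, and so $s_4-s_3\le1/100$. Therefore $y\le4+o(1)$ up to the time $\min\{s_4,T\}$. Hence $T>s_4$, and $U=5-y$ satisfies $U(s_4)\ge1/2$ and $U\le5$. On $(s_4,T)$,
\[
U'=-U-\eta(5-\phi(t-R))\ge-U-\eta U(t-R).
\]
As long as $U'\ge-2U$ on $[s_4,t]$, we have $U(t-R)\le10e^{2R}U(t)$. By the choice of $\eta$, this improves the inequality to $U'(t)\ge-\frac32U(t)$. So the inequality persists, $U$ never vanishes, and $T=+\infty$.

We have shown that $(h_0,c_1)$ and $(h_0,c_3)$ belong to $\E$. The connected set $\overline{\DN}\subset\E$ misses the line $c=c_2$, and therefore lies above it. This proves Theorem \ref{counter}. \qed

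\section{Appendix}

\subsection{Proof of Lemma \ref{hyp}}
Let $(u,v)$ and $(u',v')$ be interior points of $\Pi$ with $u<u'$ and $v<v'$. Choose $t>0$ so that $t-r$ has the same sign as $v'-u$. The values $v,u,v',u'$ are then ordered like the times $-r,0,t-r,t$. So they can be interpolated by an admissible $\zeta$, and the two points lie on one of the curves in (MG) or (KPP).

By continuity, the weak inequalities in these hypotheses hold on all of $\Pi$. Under (MG), $f_2$ is positive at the beginning of each curve, is negative at its end, and vanishes once. So it cannot be negative at the first point and positive at the second. Any pair $P\le P'$ in $\Pi$ is a limit of pairs as above, and (H) follows. \qed

\subsection{Proof of Lemma \ref{asym}}
We use a special case of \cite[Proposition 7.2]{MP}. That result allows advanced arguments, so it applies at both ends.

\begin{proposition}\label{MP}
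Let $x$ solve $x''-cx'+(\alpha+a(t))x+(\beta+b(t))x(t-r)=0$ near $+\infty$ or near $-\infty$, where $a,b,x,x'$ decay exponentially. Then either $(x,x')$ decays faster than every exponential, or
\[
(x,x')=(E,E')+O(e^{\nu t-\varepsilon|t|})\qquad\text{for some }\nu\in\R,\ \varepsilon>0.
\]
Here $E\not\equiv0$ is an eigensolution of the limiting equation, formed from its finitely many characteristic roots on the line $\operatorname{Re}z=\nu$.
\end{proposition}

Let $S=-\infty$, and choose $K$ with $|f|\le Ku$ and $|f_2|\le K$ on $\Pi$. Let $K'>0$ solve $K'=c+K/K'$. By \eqref{pp}, $p'<K'$ wherever $p>K'u$. Since $p(0+)=0$, it follows that $\phi'\le K'\phi$. So $\phi$ does not decay faster than every exponential.

Near $-\infty$ we have $f(P(t))\ge\gamma_0\phi(t)-K(\phi(t)-\phi(t-r))$ for some $\gamma_0>0$. Integrating \eqref{eq}, we obtain
\[
\gamma_0\int_{-\infty}^t\phi\le(c+Kr)\phi(t).
\]
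Hence this integral decays exponentially, and so do $\phi$ and $\phi'$.

Now let $T=+\infty$ as well. For $r=0$, the equilibrium $\kappa$ is a saddle and the assertion is classical. For $r>0$, put $y=\kappa-\phi$. Since $\beta_\kappa<0$ and $\alpha_\kappa+\beta_\kappa<0$, we have $f(P(t))\ge\gamma_1y(t-r)$ for large $t$, with $\gamma_1>0$. By \eqref{int}, $-y'(t)\ge\gamma_2y(t-r/2)$ with $\gamma_2>0$. So $y$ decays exponentially, and by \eqref{int} so does $y'$. Integration over $[t,t+r/4]$ gives $y(t)\ge\frac14\gamma_2r\,y(t-r/4)$, which excludes faster than exponential decay.

As $f\in C^{1,\gamma}$, Proposition \ref{MP} applies to $\phi$ at $-\infty$ and to $y$ at $+\infty$. Both functions are positive. Hence the line $\operatorname{Re}z=\nu$ contains a real root, since otherwise the leading term would change sign. A real zero of $\chi_0$ forces $c^2\ge4m$. Thus $z^2-cz+\alpha_j$ has real roots for $j\in\{0,\kappa\}$, and on vertical lines its modulus increases strictly with $|\operatorname{Im}z|$. The modulus of $\beta_je^{-rz}$ is constant on these lines. So $\nu$ is the only root on its line. Its multiplicity is at most two, and the lemma follows. \qed

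\end{document}
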